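\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}{Question}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ep}{\epsilon}
\newcommand{\sub}{\subseteq}

\title{When Do Random Tur\'an Numbers of Expansions Have Three Phases?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F^{(r)}$ be the $r$-uniform expansion of a $k$-uniform hypergraph $F$. Nie and Spiro proved that if $F$ is strictly balanced and Sidorenko, then the random Tur\'an number $\ex(G^r_{n,p},F^{(r)})$ has three simple phases for all $r>k|F|^2v(F)$. We extend this to all $r\ge k+|F|(v(F)-k)$. We also show that the balance hypothesis cannot be dropped, and give a criterion that applies without it.

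For complete bipartite graphs with $t>(s-1)!$ we find the exact range: $K_{s,t}^{(r)}$ has three phases if and only if $\binom r2>s$, except for the $3$-uniform loose $4$-cycle, where they fail. This exception disproves a conjecture of Mubayi and Yepremyan.
\end{abstract}

\section{Introduction}
We study how many edges of a random hypergraph can be kept without creating an expansion of a fixed hypergraph, and how the answer depends on the uniformity. An \emph{$r$-graph} is an $r$-uniform hypergraph. We write $v(F)$, $|F|$ and $\Delta(F)$ for the number of vertices, number of edges and maximum degree of $F$. Forbidden hypergraphs and their subgraphs are taken without isolated vertices. For an $r$-graph $F$ with $|F|\ge2$, put
\[d_r(F)=\max_{F'\sub F,\ |F'|\ge2}\frac{|F'|-1}{v(F')-r},\qquad \beta(F)=r-\frac1{d_r(F)}.\]
We call $F$ \emph{strictly balanced} if the maximum is attained only by $F'=F$.

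\subsection{Random Tur\'an Problems}
Let $G^r_{n,p}$ be the binomial random $r$-graph and let $\ex(G^r_{n,p},F)$ be the size of its largest $F$-free subgraph. At $p=1$ this is the Tur\'an number $\ex(n,F)$. A statement holds \emph{a.a.s.}\ if its probability tends to $1$, and $f\ll g$ means $f/g\to0$.

Conlon and Gowers \cite{CG} and Schacht \cite{Sch} settled the case where $F$ is not $r$-partite. The $r$-partite case is mostly open. In several known examples, such as the even cycles and complete bipartite graphs treated by Morris and Saxton \cite{MS}, the function stalls near $n^{\beta(F)}$ for a while. We say that $F$ has a \emph{flat range of length $\delta>0$} if $p=n^{\beta(F)-r+\delta}$ is at most $1$ and, for this $p$, a.a.s.\ $\ex(G^r_{n,p},F)\le n^{\beta(F)}(\log n)^{O(1)}$.

\subsection{Sidorenko Hypergraphs}
Let $t_F(H)$ be the probability that a random map $V(F)\to V(H)$ is a homomorphism. An $r$-graph $F$ is \emph{Sidorenko} if $t_F(H)\ge t_{K_r^r}(H)^{|F|}$ for all $r$-graphs $H$. Many $r$-partite $r$-graphs are not Sidorenko \cite{CLS}, and a bipartite graph that is not Sidorenko was recently announced \cite{OAI}. Building on \cite{CLS}, Nie and Spiro showed that failing to be Sidorenko is an obstruction to flat ranges.

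\begin{thm}[{\cite[Theorem 1.4]{NS3}}]\label{thm:nonSid}
Let $F$ be a non-Sidorenko $r$-graph with $|F|\ge2$ and $b:=r-\frac{v(F)-r}{|F|-1}>0$. There is $\ep>0$ such that for $p\ge n^{b-r}$, a.a.s.\ $\ex(G^r_{n,p},F)\ge n^{b-o(1)}(pn^{r-b})^{\ep}$.
\end{thm}

\subsection{Hypergraph Expansions}
The \emph{expansion} $F^{(r)}$ of a $k$-graph $F$, where $k\ge2$, is formed by giving each edge $r-k$ new vertices of its own. One has $\beta(F^{(r)})=\beta(F)$ \cite[Lemma 4.2]{NS1}.

\begin{defn}
With $\beta=\beta(F)$, we say that $F^{(r)}$ \emph{has three phases} if a.a.s.
\[\ex(G^r_{n,p},F^{(r)})=\begin{cases}\max\{\Theta(pn^{r-1}),\ n^{\beta}(\log n)^{O(1)}\}&\text{if }p\gg n^{\beta-r},\\ (1+o(1))p\binom nr&\text{if }n^{-r}\ll p\ll n^{\beta-r}.\end{cases}\]
Here the exponent $O(1)$ may have either sign.
\end{defn}

Mubayi and Yepremyan \cite{MY2} and Nie \cite{Nie} proved that $C_{2\ell}^{(r)}$ has three phases for $r\ge4$, and it was conjectured in \cite{MY1} that the same formula gives the correct exponents for $C_4^{(3)}$. The best general result so far is due to Nie and Spiro.

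\begin{thm}[{\cite[Theorem 2.1]{NS1}}]\label{thm:old}
If $F$ is a strictly balanced Sidorenko $k$-graph with $2\le\Delta(F)<|F|$, then $F^{(r)}$ has three phases for all $r>k|F|^2v(F)$.
\end{thm}

They raised the following problem about the true range of $r$.

\begin{quest}[\cite{NS1}]\label{q}
For which Sidorenko $k$-graphs $F$ with $\ex(n,F)=\omega(n^{k-1})$ does $F^{(r)}$ have three phases whenever $\ex(n,F^{(r)})=\Theta(n^{r-1})$?
\end{quest}

Positive answers are known for $K_{2,t}$ with $t\ge3$ and for theta graphs with many paths \cite{NS1}, and for $K_{4,t}$ with $t$ large, up to logarithmic factors \cite{NS2}. We know of no earlier negative answer. For general $K_{s,t}$, the best range to date is $r\ge 2s/3+2$, again up to logarithmic factors \cite{NS2}.

\section{Main Results}
Our first result lowers the bound in Theorem~\ref{thm:old} by a factor of more than $k|F|$.

\begin{thm}\label{thm:main}
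If $F$ is a strictly balanced Sidorenko $k$-graph with $2\le\Delta(F)<|F|$, then $F^{(r)}$ has three phases for all
\[r\ge k+|F|(v(F)-k).\]
\end{thm}

One would like to remove the balance hypothesis, and to replace the bound on $r$ by the necessary condition in Question~\ref{q}. Neither is possible. We begin with the balance hypothesis.

\begin{thm}\label{thm:unbalanced}
There is a connected Sidorenko $3$-graph $F$ with $2\le\Delta(F)<|F|$ such that no expansion $F^{(r)}$, $r\ge3$, has a flat range. In particular, none has three phases.
\end{thm}

The lack of a flat range turns out to be the only obstruction for large $r$, with no balance or Sidorenko assumption.

\begin{thm}\label{thm:flat}
Let $F$ be a $k$-graph with $2\le\Delta(F)<|F|$. If $F$ has a flat range of length $\delta$, then $F^{(r)}$ has three phases for all $r>v(F)+\frac1{\delta d_k(F)}$. Hence $F^{(r)}$ has three phases for all large $r$ if and only if some expansion of $F$ has a flat range.
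\end{thm}

We turn to the range of $r$. It was suggested in \cite{NS1} that $K_{s,t}^{(r)}$ might have three phases whenever $\binom r2\ge s$. For large $t$ this is true when the inequality is strict and false when it is an equality.

\begin{thm}\label{thm:Kst}
Let $t\ge s\ge2$ and $r\ge3$.
\begin{itemize}
\item[(a)] $K_{s,t}^{(r)}$ has three phases if
\begin{equation}\label{eq:cond}
(t-1)\left(\binom r2-s\right)\ge(s-1)(r-1).
\end{equation}
In particular this holds whenever $\binom{r-1}2\ge s$, and so whenever $r\ge\sqrt{2s}+2$.
\item[(b)] If $t>(s-1)!$, then $K_{s,t}^{(r)}$ has three phases if and only if $\binom r2>s$ and $(r,s,t)\ne(3,2,2)$.
\end{itemize}
\end{thm}

Part (a) covers the ranges of both \cite{NS1} and \cite{NS2}, and it loses no logarithm in the term $\Theta(pn^{r-1})$. The exception in (b) is the loose $4$-cycle.

\begin{thm}\label{thm:C4}
For $n^{-7/9}\le p\le n^{-5/8}$, a.a.s.
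\[\ex(G^3_{n,p},C_4^{(3)})=\Omega\left(p^{3/11}n^{17/11}/\log n\right).\]
\end{thm}

At $p=n^{-2/3}$ this gives $n^{15/11-o(1)}$, whereas the conjecture of Mubayi and Yepremyan predicts $n^{4/3+o(1)}$. Nie \cite{Nie} proved that $\ex(G^3_{n,p},C_4^{(3)})=O(pn^2)$ a.a.s.\ for $p\ge n^{-5/8}(\log n)^{13/4}$. Theorem~\ref{thm:C4} shows that his exponent $5/8$ is best possible.

Since $\ex(n,F^{(3)})=\Theta(n^2)$ for $F=C_4$ and for $F=K_{3,t}$ with $t\ge3$ \cite{KMV1,KMV3}, these graphs give negative answers to Question~\ref{q}. Every other $K_{s,t}$ with $t>(s-1)!$ and $s$ not of the form $\binom r2$ gives a positive answer. Indeed, for $\binom r2<s$ the cliques in Theorem~\ref{thm:AS} below show that $\ex(n,K_{s,t}^{(r)})=\omega(n^{r-1})$.

We do not know the optimal general bound in Theorem~\ref{thm:main}. We also do not determine $\ex(G^3_{n,p},C_4^{(3)})$ for $n^{-5/6}<p<n^{-5/8}$, or decide whether longer even cycles have three phases at $r=3$.

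\subsection{General Tools for Random Tur\'an Problems}
Our upper bounds use the container method through the following statement.

\begin{prop}[\cite{NS1}]\label{prop:cont}
Let $F$ be a $k$-graph with $2\le\Delta(F)<|F|$, and let $r>k$ and $\beta=\beta(F)$. Suppose there is a constant $C$ such that, for large $n$, every $n$-vertex $r$-graph with $m\ge Cn^{r-1}$ edges contains a non-empty family $\cH$ of copies of $F^{(r)}$ in which any $i\ge1$ edges lie together in at most $(\log n)^C|\cH|n^{\beta(i-1)}m^{-i}$ copies. Then $F^{(r)}$ has three phases.
\end{prop}

The upper bound is \cite[Proposition 2.6]{NS1} for $p\ge n^{\beta-r+1}$, and follows by monotonicity for smaller $p$. The rest is \cite[Proposition 2.5]{NS1}, together with the fact that a star is $F^{(r)}$-free.

\medskip
\noindent\textbf{Organization.} Section~\ref{sec:BS} reduces the upper bounds to finding random embeddings in shadows. Section~\ref{sec:upper} constructs these embeddings and proves Theorems~\ref{thm:main}, \ref{thm:flat} and \ref{thm:Kst}(a). Section~\ref{sec:lower} contains the constructions for Theorems~\ref{thm:C4}, \ref{thm:Kst}(b) and \ref{thm:unbalanced}.

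\section{Balanced Supersaturation from Shadows}\label{sec:BS}
Throughout, $n$ is large. We write $f\lesssim g$ if $f\le(\log n)^{O(1)}g$, and $f\approx g$ if $f\lesssim g\lesssim f$. We put $\xi=\log\log n/\log n$, so that $n^{O(\xi)}\approx1$. Implicit constants never depend on the host hypergraph.

\subsection{Proof Sketch}
As in \cite{MY1,Nie,NS1}, we find copies of $F$ in the shadow of the host and then expand them, treating dense and sparse shadows separately. The earlier proofs raise the uniformity in stages. We instead record the sizes of all projections of an $r$-partite host in one almost supermodular set function, and choose the parts in which to embed $F$ by optimizing over it.

If some $k$-uniform projection is very dense, the Sidorenko inequality already gives a well spread family of copies. If none is, less spread is needed, and we can take all of $F$ inside one random edge. For $K_{s,t}$ we interpolate between these choices by taking only part of the small side from one edge.

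\subsection{Regular Hosts}
Let $H$ be an $r$-partite $r$-graph with parts $V_1,\dots,V_r\sub[n]$. For $I\sub[r]$, let $H_I$ be the set of intersections of edges with $\bigcup_{i\in I}V_i$, and put
\[N_I=|H_I|,\qquad D(I)=|I|-\log_nN_I\ge0.\]
We abbreviate $I\cup\{x\}$ to $Ix$. Call $H$ \emph{regular} if, for all $I$, each member of $H_I$ lies in $\approx|H|/N_I$ edges. By \cite[Lemma 3.2]{NS1}, every $r$-partite $H$ has a regular subgraph with $\gtrsim|H|$ edges.

If $H$ is regular and $I\sub J$, then each member of $H_I$ extends to $\approx N_J/N_I$ members of $H_J$. For $x\notin J$, a vertex of $V_x$ that extends a member of $H_J$ also extends its restriction to $I$. Thus $N_{Jx}/N_J\lesssim N_{Ix}/N_I$, that is,
\begin{equation}\label{eq:super}
D(Ix)-D(I)\le D(Jx)-D(J)+O(\xi)\qquad(I\sub J,\ x\notin J).
\end{equation}
We call $H$ \emph{admissible} if it is regular and $|H|\gtrsim n^{r-1}$. In that case $D([r])\le1+O(\xi)$.

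\subsection{Spread Embeddings}
\begin{defn}
A \emph{spread embedding} of a $k$-graph $F$ in $H$ is a random injection $\phi:V(F)\to V(H)$, together with fixed $k$-sets $I_f\sub[r]$ for $f\in F$, such that $\phi(f)\in H_{I_f}$ always, and
\begin{equation}\label{eq:spread}
\Pr[\phi|_{V(F')}=\psi]\lesssim n^{\beta(F)(|F'|-1)}\prod_{f\in F'}N_{I_f}^{-1}
\end{equation}
for all non-empty $F'\sub F$ and all maps $\psi$.
\end{defn}

The vertex replacements in the next proof are a version of the greedy expansion of \cite{BNS,Nie}. They are what avoids a logarithmic loss in the term $pn^{r-1}$.

\begin{lem}\label{lem:lift}
Let $F$ be a $k$-graph with $2\le\Delta(F)<|F|$ and let $r>k$. If $F$ has a spread embedding in every admissible $r$-graph, then $F^{(r)}$ has three phases.
\end{lem}

\begin{proof}
Let $w=v(F^{(r)})$ and $\beta=\beta(F)$. Take an $n$-vertex $r$-graph with $m\ge Cn^{r-1}$ edges, where $C$ is large. Pass to an $r$-partite subgraph with at least $r!m/r^r$ edges. While some $(r-1)$-set has positive degree less than $2w^2$, delete the edges containing it. At most $2w^2n^{r-1}$ edges are lost, so the resulting $H^*$ has $\Omega(m)$ edges. Let $H\sub H^*$ be regular with $|H|\gtrsim m$, and let $\phi$ be a spread embedding in $H$.

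Given $\phi$, do the following independently for each $f\in F$. Choose a uniform edge of $H$ containing $\phi(f)$. Then, for each $x\in[r]\setminus I_f$ in turn, replace the current edge by a uniform edge of $H^*$ agreeing with it outside $V_x$. Call the final edge $h_f$. Each replacement is a doubly stochastic transition on the edges of $H^*$ containing $\phi(f)$, so it does not increase the largest point probability. Hence
\begin{equation}\label{eq:ext}
\Pr[h_f=h\mid\phi]\lesssim N_{I_f}/m\quad\text{for all }h.
\end{equation}
Each new vertex is uniform among at least $2w^2$ candidates, given the earlier choices. So with probability at least $1/2$, the new vertices are distinct and avoid the image of $\phi$. Condition on this event. The $h_f$ then form a random copy of $F^{(r)}$.

Given $i$ edges of the host, there are $O(1)$ ways to identify them with the $h_f$ for $f$ in some $F'\sub F$ and to specify $\phi|_{V(F')}$. By \eqref{eq:spread} and \eqref{eq:ext}, the random copy contains these edges with probability $\lesssim n^{\beta(i-1)}m^{-i}$.

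There are at most $n^w$ copies, so those of probability below $n^{-w}/2$ have total probability at most $1/2$. By dyadic pigeonholing, there is a non-empty family $\cH$ of copies, each of probability $\gtrsim1/|\cH|$. This family satisfies the hypothesis of Proposition~\ref{prop:cont}.
\end{proof}

\section{Proofs of the Upper Bounds}\label{sec:upper}
\subsection{Proofs of Theorems~\ref{thm:main} and \ref{thm:flat}}
Fix a $k$-graph $F$ with $2\le\Delta(F)<|F|$. Write $v=v(F)$, $e=|F|\ge3$, $d=d_k(F)$ and $\beta=\beta(F)$. For a subgraph $F'$, write $v'=v(F')$ and $e'=|F'|$. We say that $F$ is \emph{$\delta$-spread} if every $k$-graph $G$ on $[n]$ with $|G|\ge n^{k-\delta}$ admits a random injective homomorphism $\phi:F\to G$ such that
\begin{equation}\label{eq:dspread}
\Pr[\phi|_{V(F')}=\psi]\lesssim n^{\beta(e'-1)}|G|^{-e'}
\end{equation}
for all non-empty $F'\sub F$ and all $\psi$.

\begin{prop}\label{prop:transfer}
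If $F$ is $\delta$-spread and $r\ge v+\frac1{d\delta}$, then $F^{(r)}$ has three phases.
\end{prop}

\begin{proof}
Let $H$ be admissible. If $D(I)\le\delta$ for some $k$-set $I$, then \eqref{eq:dspread} for $G=H_I$ gives a spread embedding. So assume that $N_I<n^{k-\delta}$ for all $k$-sets $I$.

Put $\eta=1/(r-v)\le\min\{1,d\delta\}$, and let $J\sub[r]$ minimize $D(J)-\eta|J|$. Comparison with $[r]$ gives $-\eta|J|\le1-\eta r+O(\xi)$, so the integer $|J|$ is at least $v$. Comparison with $J\setminus\{x\}$, together with \eqref{eq:super}, gives
\[D(Ix)-D(I)\le\eta+O(\xi)\quad\text{whenever }Ix\sub J.\]

Fix an injection $\chi:V(F)\to J$. Choose a uniform edge of $H$, let $\phi(u)$ be its vertex in $V_{\chi(u)}$, and put $I_f=\chi(f)$. For $f_0\in F'\sub F$, regularity and the last display give
\[\Pr[\phi|_{V(F')}=\psi]\lesssim N_{\chi(V(F'))}^{-1}\lesssim N_{I_{f_0}}^{-1}n^{-(1-\eta)(v'-k)}\le N_{I_{f_0}}^{-1}n^{-(1/d-\delta)(e'-1)}.\]
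The last step uses $v'-k\ge(e'-1)/d$. Since $n^{-(1/d-\delta)}\le n^\beta/N_{I_f}$ for each $f$, we obtain \eqref{eq:spread}. Now apply Lemma~\ref{lem:lift}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\delta=(e-1)^{-2}$. Since $d=\frac{e-1}{v-k}$, we have $v+\frac1{d\delta}=k+e(v-k)$. It therefore suffices to show that $F$ is $\delta$-spread.

Let $|G|=\rho n^k$ with $\rho\ge n^{-\delta}$, and put $T=\rho^en^v$. As $F$ is Sidorenko, it has at least $(k!\rho/2)^en^v\ge T$ homomorphisms to any subgraph of $G$ with at least $|G|/2$ edges. Only $O(n^{v-1})=o(T)$ of these are not injective, because $e\delta<1$.

We build a set $\Phi$ of injective homomorphisms one at a time, as in \cite{MS,JL}. Call an edge of $G$ saturated if at least $eT/|G|$ members of $\Phi$ use it. While $|\Phi|<T/2$, fewer than half the edges are saturated, so we can add a new member that uses no saturated edge. We end with $|\Phi|\ge T/2$. As $T\ge|G|$, each edge is used $O(T/|G|)$ times.

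Let $\phi$ be uniform on $\Phi$. Then \eqref{eq:dspread} holds for $e'=1$. For $e'\ge2$ put $\sigma=v'-k-(e'-1)/d$. The right side of \eqref{eq:dspread} equals $n^{\sigma-v'}\rho^{-e'}$, and the left side is at most $n^{v-v'}/|\Phi|\le2n^{-v'}\rho^{-e}$. So it is enough that $(e-e')\delta\le\sigma$. For $F'=F$ both sides vanish. Otherwise strict balance makes $(e-1)\sigma$ a positive integer, and $\sigma\ge\frac1{e-1}\ge(e-e')\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
Suppose that a.a.s.\ $\ex(G^k_{n,p},F)\le n^\beta(\log n)^C$ at $p=n^{\beta-k+\delta}$. We show that $F$ is $\delta'$-spread for every $0<\delta'<\delta$. Proposition~\ref{prop:transfer} then gives the first assertion.

Let $|G|\ge n^{k-\delta'}$, and put $\tau=n^\beta(\log n)^{C+1}$ and $q=\tau/|G|\le p$. Give non-negative weights to the copies of $F$ in $G$ so that, for each non-empty $\sigma\sub G$, the copies containing $\sigma$ have total weight at most $q^{|\sigma|}$. Let $W$ be the largest possible total weight. By linear programming duality, there are $y_\sigma\ge0$ with $\sum_\sigma y_\sigma q^{|\sigma|}=W$ and $\sum_{\sigma\sub K}y_\sigma\ge1$ for every copy $K$. Thus every copy contains a member of $\mathcal B=\{\sigma:y_\sigma\ge2^{-e}\}$, and $\sum_{\sigma\in\mathcal B}q^{|\sigma|}\le2^eW$.

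Suppose $W\le2^{-e}\tau/8$, and keep each edge of $G$ independently with probability $q$. With probability at least $1/2-o(1)$, we keep at least $3\tau/4$ edges and at most $\tau/4$ members of $\mathcal B$. Deleting an edge from each such member leaves an $F$-free graph with at least $\tau/2$ edges. Our random subgraph can be coupled inside $G^k_{n,p}$, so this is a contradiction.

Hence $W=\Omega(\tau)$. After normalizing the weights, a random copy contains $\sigma$ with probability $O(q^{|\sigma|}/\tau)$, which gives \eqref{eq:dspread}.

For the second assertion, apply the first to an expansion that has a flat range. Conversely, if $F^{(r)}$ has three phases and $r>k$, then it has a flat range of length $1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Kst}(a)}
Here $d=d_2(K_{s,t})=\frac{st-1}{s+t-2}$ and $\beta=2-1/d$. Put
\[\theta_0=\frac{t-1}{st-1},\qquad\ep_0=\frac1d-\theta_0=1-s\theta_0=\frac{s-1}{st-1}\le\frac13.\]
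The next embedding is modelled on the clique count of Alon and Shikhelman \cite{AS}. The cases $j=0$ and $j=1$ correspond to the configurations used in \cite{MS} and \cite{NS2}.

\begin{lem}\label{lem:KstEmbed}
Let $H$ be regular, let $S\sub[r]$ have size $j\le s-1$, and let $x,y\in[r]\setminus S$ be distinct. Let $0\le\theta\le\theta_0$ and $\ep=1/d-\theta$. Suppose that $a,c$ satisfy:
\begin{itemize}
\item[(i)] $D(Sxy)-D(Sxy\setminus\{z\})\le1-a+O(\xi)$ and $D(\{z,y\})\ge\theta$ for all $z\in Sx$;
\item[(ii)] $1-D(Sy)+D(S)-(s-j)\big(D(Sxy)-D(Sx)-D(Sy)+D(S)\big)\ge c-O(\xi)$;
\item[(iii)] $a,c\ge\ep$ and $a(s-1)+c(t-1)\ge\ep(st-1)$.
\end{itemize}
Then $K_{s,t}$ has a spread embedding in $H$.
\end{lem}

\begin{proof}
Choose a uniform member $\{u_1,\dots,u_j,w\}$ of $H_{Sy}$, where $w\in V_y$. Choose $u_{j+1},\dots,u_s\in V_x$ independently and uniformly among the vertices extending it to a member of $H_{Sxy}$. Write $\mathbf u=(u_1,\dots,u_s)$. Each outcome $(\mathbf u,w)$ has probability $\lesssim P$, and the number $U$ of possible values of $\mathbf u$ is $\lesssim U'$, where
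\[P=N_{Sy}^{-1}(N_{Sy}/N_{Sxy})^{s-j},\qquad U'=N_S(N_{Sx}/N_S)^{s-j}.\]
Condition (ii) says that $PU'\lesssim n^{-c}$. Call a value of $\mathbf u$ popular if its probability is at least $1/(2U)$. Then $\mathbf u$ is popular with probability at least $1/2$. Given a popular value, each value of $w$ has probability $\lesssim n^{-c}$.

Sample $w_1,\dots,w_t$ independently from the law of $w$ given $\mathbf u$. Each pair $(\mathbf u,w_l)$ has the law of $(\mathbf u,w)$, so $u_iw_l\in H_{\{z,y\}}$ whenever $u_i\in V_z$. By (i), each $u_i$ with $i>j$ is chosen among $\gtrsim n^a$ vertices. As $a,c\ge\ep_0$, with probability at least $1/2-o(1)$ the tuple $\mathbf u$ is popular and all $s+t$ vertices are distinct. Let $\phi$ be the resulting embedding conditioned on this event.

Let $F'\sub K_{s,t}$ span $s'$ of the $u_i$ and $t'$ of the $w_l$, and let $f_0=u_iw_l$ be one of its edges. We bound the probability that these vertices take prescribed values, working before the conditioning. First consider $w_l$, the vertices of $F'$ among $u_1,\dots,u_j$, and one vertex of $F'$ among $u_{j+1},\dots,u_s$ if there is one, taking $u_i$ if $i>j$. These occupy a set of parts $Z$ with $I_{f_0}\sub Z\sub Sxy$. By regularity, (i) and \eqref{eq:super}, they take their values with probability
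\[\lesssim N_Z^{-1}\lesssim N_{I_{f_0}}^{-1}n^{-a(|Z|-2)}.\]
Each remaining vertex of $\mathbf u$ in $F'$ contributes a factor $\lesssim n^{-a}$. On the event that $\mathbf u$ is popular, each remaining $w_{l'}$ contributes a factor $\lesssim n^{-c}$. Hence
\[\Pr[\phi|_{V(F')}=\psi]\lesssim N_{I_{f_0}}^{-1}n^{-a(s'-1)-c(t'-1)}.\]
The function $a(s'-1)+c(t'-1)-\ep(s't'-1)$ is affine in each of $s'$ and $t'$. By (iii) it is non-negative at the corners of $[1,s]\times[1,t]$, and so everywhere on this rectangle. Finally $|F'|\le s't'$, and $n^{-\ep}\le n^\beta/N_{I_f}$ for every edge $f$ by (i). This proves \eqref{eq:spread}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Kst}(a)]
By Lemma~\ref{lem:lift}, it suffices to verify the hypotheses of Lemma~\ref{lem:KstEmbed} for every admissible $H$.

\medskip\noindent\textbf{Case 1: some pair has $\theta:=D(\{x,y\})\le\theta_0$.}
Take $S=\emptyset$, $a=1-\theta$ and $c=1-s\theta$. Conditions (i) and (ii) follow from $D\ge0$. We have $a\ge c\ge1/d-\theta$, because $1-1/d=(s-1)\theta_0$. Also
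\[a(s-1)+c(t-1)=s+t-2-\theta(st-1)=\ep(st-1),\]
so (iii) holds.

\medskip\noindent\textbf{Case 2: every pair has $D(\{x,y\})>\theta_0$.}
Take $\theta=\theta_0$, so that $\ep=\ep_0$. Let $r_*=\min\{r,s+1\}$ and $\lambda_*=\frac2{r(r_*-1)}$. Among the sets $J\sub[r]$ with $2\le|J|\le r_*$, choose one minimizing $\lambda=D(J)/\binom{|J|}2$. By Shearer's projection inequality, some $r_*$-set $I$ has $N_I\ge|H|^{r_*/r}$, and hence $D(I)\le r_*/r+O(\xi)$. Therefore $\lambda\le\lambda_*+O(\xi)$.

For $I\sub J$ put $g(I)=D(I)-\lambda\binom{|I|}2$. Then $g\ge0$ and $g(\emptyset)=g(J)=0$. For $z\in J$ it follows that
\[D(J)-D(J\setminus\{z\})\le\lambda(|J|-1)\le2/r+O(\xi).\]
By \eqref{eq:super}, condition (i) holds with $a=1-2/r$ whenever $Sxy\sub J$.

Let $g_i$ be the average of $g$ over the $i$-subsets of $J$. Choose $0\le j\le|J|-2\le s-1$ so that $g_{j+1}$ is the largest of $g_0,\dots,g_{|J|}$. Averaged over all $S,x,y$ in $J$ with $|S|=j$, the left side of (ii) equals
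\[1-s\lambda+(s-j-1)(g_{j+1}-g_j)+(s-j)(g_{j+1}-g_{j+2})\ge1-s\lambda.\]
So some choice satisfies (ii) with $c=1-s\lambda_*$.

It remains to check (iii). We have $a\ge1/3\ge\ep_0$, and the last inequality in (iii) is equivalent to $c(t-1)\ge2(s-1)/r$. If $r\ge s+2$, this holds because $c=a\ge2/r$. If $r\le s+1$, then $c=1-s/\binom r2$ and the inequality is exactly \eqref{eq:cond}. In this case \eqref{eq:cond} also gives $\binom r2\ge s+\frac{s-1}{t-1}=1/\theta_0$, so $c\ge1-s\theta_0=\ep_0$.
\end{proof}

\section{Proofs of the Lower Bounds}\label{sec:lower}
\subsection{Blow-ups}
Theorems~\ref{thm:C4} and \ref{thm:Kst}(b) use a form of the blow-up and matching construction of Morris and Saxton \cite{MS}; see also \cite{SV} for hypergraphs. The point is to start from a graph whose edges lie in many cliques.

\begin{lem}\label{lem:blow}
Fix $r\ge3$ and $t\ge s\ge2$. Let $B$ be a graph on $N\le n$ vertices, and let $\cK$ be a family of $r$-cliques of $B$ with each edge in at most $\Delta$ of them. Put
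\[b=\lfloor n/N\rfloor,\qquad p=\frac1{\Delta b^{r-1}\log n},\qquad m=\frac{|\cK|b}{\Delta\log n}.\]
If $m\to\infty$ and $B$ has $O(|\cK|b/\Delta)$ copies of $K_{s,t}$, then a.a.s.\ $\ex(G^r_{n,p},K_{s,t}^{(r)})\ge m/2$.
\end{lem}

\begin{proof}
Assign disjoint $b$-subsets of $[n]$, called classes, to the vertices of $B$. Let $\Gamma$ consist of the edges of $G^r_{n,p}$ that have one vertex in each class of some member of $\cK$. Then $|\Gamma|$ is binomial with mean $m$.

Say that two edges \emph{conflict} if they share a vertex and both meet some class not containing that vertex. A potential edge conflicts with at most $r^2\Delta b^{r-1}$ others, so the expected number of conflicting pairs in $\Gamma$ is $O(m/\log n)$.

Next consider copies of $K_{s,t}^{(r)}$ in $\Gamma$ whose $s+t$ core vertices lie in distinct classes. Each projects to a copy of $K_{s,t}$ in $B$, so their expected number is at most
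\[O(m\log n)\cdot b^{s+t}(p\Delta b^{r-2})^{st}=O(m(\log n)^{-3}),\]
where we used $s+t\le st$.

Delete an edge from each conflicting pair and from each such copy. A.a.s.\ at least $m/2$ edges remain. Suppose they contain a $K_{s,t}^{(r)}$. Core vertices on opposite sides share an edge, so they lie in different classes. Core vertices on the same side have a common neighbour, so they lie in different classes because there are no conflicts. But all such copies were destroyed.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C4}}
We need about $q^2$ points of $\mathrm{PG}(5,q)$ with no four coplanar. Sets of this order were found by Cooperstein and by Pavese; see \cite[Section 5]{Pav}. We include a short construction using the alternating forms of Delsarte and Goethals \cite{DG}.

\begin{lem}\label{lem:general}
For every prime $q$ there is a set $\Sigma$ of $q^2$ vectors in $\FF_q^6$, any four of which are linearly independent.
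\end{lem}

\begin{proof}
View $V=\FF_{q^5}$ as a vector space over $\FF_q$. Define a linear map $\Psi:\bigwedge^2V\to V$ by $\Psi(x\wedge y)=xy^q-x^qy$. This is non-zero when $x$ and $y$ are independent.

We claim that $\Psi(\bigwedge^2V')=V$ for every $4$-dimensional $V'\sub V$. Otherwise, for some $\alpha\ne0$, the alternating form
\[\mathrm{Tr}\big(\alpha\Psi(x\wedge y)\big)=\mathrm{Tr}\big(y^q(\alpha x-\alpha^qx^{q^2})\big)\]
vanishes on $V'\times V'$. Its radical is $\{x:\alpha x=\alpha^qx^{q^2}\}$. The ratio of two non-zero elements of the radical lies in $\FF_{q^2}\cap\FF_{q^5}=\FF_q$, so the form has rank at least $4$. Its totally isotropic subspaces thus have dimension at most $3$, a contradiction.

There are $(q^2+1)\frac{q^5-1}{q-1}$ two-dimensional subspaces $P\sub V$. So for some one-dimensional $\ell\sub V$, we can choose $q^2$ of them with $\Psi(\bigwedge^2P)=\ell$. Let $\Sigma$ contain one generator $\omega_P$ of $\bigwedge^2P$ for each chosen $P$. Then $\Sigma\sub U:=\Psi^{-1}(\ell)$. By the claim, $\dim U=6$ and $\dim(U\cap\bigwedge^2V')=2$ for every $4$-dimensional $V'$.

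Distinct chosen subspaces meet trivially. Indeed, if $\omega_P=x\wedge y$ and $\omega_{P'}=x\wedge z$, then $\Psi(x\wedge(y-cz))=0$ for some $c\in\FF_q$, and so $P=P'$. Consequently a combination of $\omega_{P_1}$ and $\omega_{P_2}$ with non-zero coefficients has rank $4$ and support $P_1\oplus P_2$. This shows that any three members of $\Sigma$ are independent. A relation among four would force $P_1\oplus P_2=P_3\oplus P_4=:V'$. This would put three independent vectors in $U\cap\bigwedge^2V'$, which is impossible.
\end{proof}

\begin{lem}\label{lem:graph}
For every large prime $q$ there is a graph $B$ with $3q^6$ vertices and $O(q^{11})$ four-cycles, together with a family $\cK$ of $\Theta(q^{10})$ triangles of $B$ that covers each edge at most $q$ times.
\end{lem}

\begin{proof}
Let $h=\lfloor q/11\rfloor$, and consider the following integer intervals modulo $q$:
\[\Lambda_0=(h,2h],\qquad\Lambda_1=(2h,3h],\qquad\Lambda_2=-(3h,5h].\]
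The six sets $\pm\Lambda_i$ are disjoint and avoid $0$. Let $B$ have vertex set $\FF_q^6\times\mathbb Z_3$, and join $(x,i)$ to $(x+\lambda\omega,i+1)$ for all $\lambda\in\Lambda_i$ and $\omega\in\Sigma$. Let $\cK$ consist of the $q^8h^2$ triangles
\[(x,0),\quad(x+\lambda_0\omega,1),\quad(x+(\lambda_0+\lambda_1)\omega,2)\qquad(\lambda_0\in\Lambda_0,\ \lambda_1\in\Lambda_1,\ \omega\in\Sigma).\]
An edge determines $\omega$ and one of $\lambda_0,\lambda_1,\lambda_0+\lambda_1$, so it lies in at most $q$ of them.

The steps of a four-cycle give a relation $\sum_{l=1}^4c_l\omega_l=0$ with $c_l\ne0$ and $\omega_l\in\Sigma$. The coefficient $c_l$ determines the parts in which step $l$ starts and ends. By Lemma~\ref{lem:general}, either all $\omega_l$ are equal, or the steps form two pairs, each pair having the same $\omega$ and opposite coefficients.

Paired steps cannot be consecutive, since the second would undo the first. They cannot be opposite either. If step $1$ goes from part $i$ to part $i'$, then step $3$ would go from $i'$ to $i$, and step $2$ would stay inside part $i'$. So every four-cycle uses a single $\omega$, and there are $O(q^6\cdot q^2\cdot q^3)$ of them.
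\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C4}]
Choose a prime $q=\Theta((pn^2)^{1/11})$. Since $p\le n^{-5/8}$, we have $q=O(n^{1/8})$. Apply Lemma~\ref{lem:blow} to the graph of Lemma~\ref{lem:graph}, with $r=3$, $s=t=2$ and $\Delta=q$. Here $b=\Theta(n/q^6)=\Omega(q^2)$, so the number of four-cycles is $O(q^9b)=O(|\cK|b/\Delta)$, as required. The edge probability in that lemma is $\Theta(q^{11}/(n^2\log n))$, which is at most $p$. By monotonicity, a.a.s.
\[\ex(G^3_{n,p},C_4^{(3)})=\Omega(nq^3/\log n)=\Omega(p^{3/11}n^{17/11}/\log n).\qedhere\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Kst}(b)}
\begin{thm}[{Alon and Shikhelman \cite[Section 4]{AS}}]\label{thm:AS}
For $t\ge s\ge r-1\ge1$, a $K_{s,t}$-free graph on $N$ vertices has $O(N^{r-\binom r2/s})$ copies of $K_r$. This order is attained if $t>(s-1)!$ and either $r=3$ or $s\ge2r-2$.
\end{thm}

Write $R=\binom r2$, and suppose first that $R>s$. We check \eqref{eq:cond}, and may assume $\binom{r-1}2<s$. If $s=2$, then $r=3$, and \eqref{eq:cond} holds exactly when $t\ge3$. The case $t=2$ is Theorem~\ref{thm:C4}. The value $s=3$ does not occur. If $s=4$, then $r=4$ and $t\ge7$, which suffices. If $s\ge5$, then $r-1\le s-2$, so $t-1\ge(s-1)!\ge(s-1)(r-1)$.

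Now suppose $R\le s$, so that $s\ge r\ge3$. Since $R\ge2r-2$ for $r\ge4$, Theorem~\ref{thm:AS} provides a $K_{s,t}$-free graph $B$ on $N$ vertices with $\Omega(N^{r-R/s})$ copies of $K_r$. We first discard the cliques that use an edge of large codegree.

Let $d_u$ denote degrees and $d_{uv}$ codegrees in $B$. Since $B$ is $K_{s,t}$-free,
\[\sum_u\binom{d_u}s\le t\binom Ns\qquad\text{and}\qquad\sum_{v\sim u}\binom{d_{uv}}{s-1}\le t\binom{d_u}{s-1}.\]
By H\"older's inequality, $\sum_{uv\in B}\binom{d_{uv}}{s-1}=O(N^{s-1+1/s})$.

The common neighbourhood of an edge $uv$ is $K_{s-2,t}$-free. So $uv$ lies in $O(d_{uv}^{\,w})$ copies of $K_r$, where $w=r-2-\binom{r-2}2/(s-2)$. This is trivial for $r=3$ and follows from Theorem~\ref{thm:AS} otherwise. Note that $0<w\le s-2$ and $w(1-2/s)=r-2-(R-1)/s$. Hence the number of copies of $K_r$ using an edge with $d_{uv}>LN^{1-2/s}$ is
\[O\big((LN^{1-2/s})^{w-s+1}N^{s-1+1/s}\big)=O(L^{-1}N^{r-R/s}).\]
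For a large constant $L$, the remaining copies form a family $\cK$ of size $\Theta(N^{r-R/s})$, and we may take $\Delta=\Theta(N^{r-2-(R-1)/s})$.

Apply Lemma~\ref{lem:blow} with $N=\lfloor n^{1-\zeta}\rfloor$, where $\zeta=1/(st)$. For the resulting $p$ and $m$,
\[m=\Theta\left(\frac{N^{2-1/s}n^\zeta}{\log n}\right)=n^{2-\frac1s-\frac{s-1}s\zeta-o(1)},\qquad pn^{r-1}=\Theta\left(\frac{N^{1+(R-1)/s}}{\log n}\right)=O(mn^{-\zeta}).\]
Also $\beta(K_{s,t})=2-\frac1s-\frac{s-1}s\cdot\frac{s-1}{st-1}$ and $\zeta<\frac{s-1}{st-1}$. Thus $m$ exceeds both $pn^{r-1}$ and $n^{\beta(K_{s,t})}$ by a power of $n$, and $K_{s,t}^{(r)}$ does not have three phases.\qed

\subsection{Proof of Theorem~\ref{thm:unbalanced}}
Conlon and Lee \cite{CL} showed that a bipartite graph can be made Sidorenko by adding a suitable disjoint graph. We need a compensation of this kind in which the added pieces are less dense than the original.

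Let $F_1$ be obtained from $K_{7,7,7}$ by replacing each of its $147$ edges by a path of length $3$. Then $F_1^{(3)}$ has $441$ edges and $756$ vertices. Let $Q$ be the $3$-graph on $15$ vertices with the eight edges
\[x_1x_2x_3,\quad x_1'x_2'x_3',\quad x_iy_iz_i,\quad x_i'y_iz_i'\qquad(i=1,2,3).\]
Form $F$ from $F_1^{(3)}$ by attaching $343$ copies of $Q$ one at a time, each sharing exactly one vertex with what came before. Clearly $F$ is connected and $2\le\Delta(F)<|F|$.

\medskip\noindent\textbf{$F$ is Sidorenko.}
We use conditionally independent gluing, as in \cite{Sz}, and write $h$ for entropy. Let $H$ be a non-empty $3$-graph on $n$ vertices, and let $(X_1,X_2,X_3)$ be a uniform ordered edge. Put $h_3=\log(6|H|)$ and $h_1=h(X_1)\le\log n$. For a random homomorphism $\phi:K\to H$ under which every vertex has the law of $X_1$, define its \emph{surplus} to be
\[h(\phi)-|K|h_3+(3|K|-v(K))h_1.\]
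Surpluses add when two such homomorphisms are glued at a vertex, conditionally independently given its image. A homomorphism with non-negative surplus shows that $t_K(H)\ge(6|H|/n^3)^{|K|}$, because $3|K|\ge v(K)$. So it suffices to find one for $F$.

Given $(X_1,X_2,X_3)$, independently choose uniform ordered edges $(X_i,Y_i,Z_i)$ starting at each $X_i$. The nine variables have entropy $4h_3-3h_1$. Let $\kappa=3h_1-h(Y_1,Y_2,Y_3)$. Two conditionally independent copies of these variables over $(Y_1,Y_2,Y_3)$ give a homomorphism of $Q$. Its entropy is $8h_3-9h_1+\kappa$, so its surplus is $\kappa$.

For a tuple $A$ of variables, each with the law of $X_1$, put $\mathrm{def}(A)=|A|h_1-h(A)\ge0$. Suppose that in $(A,A')$ we replace $A$ by seven conditionally independent copies over $A'$. The new tuple has deficit
\[7\,\mathrm{def}(A,A')-6\,\mathrm{def}(A')\le7\,\mathrm{def}(A,A').\]
Starting from $(Y_1,Y_2,Y_3)$, do this for each of the three parts in turn. We obtain a random map of $V(K_{7,7,7})$ with entropy at least $21h_1-343\kappa$, in which each triangle has the law of $(Y_1,Y_2,Y_3)$.

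For $i\ne j$, the edges $Y_iZ_iX_i$, $X_1X_2X_3$ and $X_jZ_jY_j$ give a homomorphism of the expanded path of length $3$. Its entropy is $3h_3-2h_1$, and so is at least $3h_3-4h_1$ given $(Y_i,Y_j)$. Fill in the $147$ paths independently from these conditional laws. The resulting homomorphism of $F_1^{(3)}$ has entropy at least $441h_3-567h_1-343\kappa$, so its surplus is at least $-343\kappa$. The $343$ copies of $Q$ make the total surplus non-negative.

\medskip\noindent\textbf{$F_1$ determines $\beta(F)$.}
For a $3$-graph $K$ put $\mu(K)=2|K|-v(K)+1$, so that $3-\frac{v(K)-3}{|K|-1}=1+\frac{\mu(K)}{|K|-1}$. For $K=F_1^{(3)}$ we have $\frac{\mu(K)}{|K|-1}=\frac{127}{440}$. We claim that $\mu(K)\le\frac{127}{440}(|K|-1)$ for all non-empty $K\sub F$. Since $\mu$ is subadditive over unions sharing at most one vertex, it suffices to treat $Q$ and $F_1^{(3)}$ separately.

A proper subgraph of $Q$ has $\mu\le1$, and equality needs at least six edges. For $Q$ itself the ratio is $\frac27<\frac{127}{440}$.

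In $F_1$, forests have $\mu\le0$, and deleting pendant edges does not decrease $\mu$. So we may assume that $K$ comes from a subgraph of $K_{7,7,7}$ with $3\le u\le21$ vertices and $f\le u^2/3$ edges. Then
\[\frac{\mu(K)}{|K|-1}=\frac{f-u+1}{3f-1}\le\frac13-\frac{u-4/3}{u^2-1}\le\frac{127}{440},\]
since $\frac{u-4/3}{u^2-1}$ is decreasing for $u\ge3$. This proves the claim, and $\beta(F)=\frac{567}{440}$.

\medskip\noindent\textbf{No expansion of $F_1$ is Sidorenko.}
This is an instance of the odd girth obstruction of \cite{CLS}. Fix $r\ge3$ and a small $\ep>0$. Give the vertices of a large set independent uniform signs $\sigma_u=\pm1$. Include each $r$-set independently with probability $\frac12(1-\ep\sum\sigma_u\sigma_v)$, where the sum is over its pairs. The edge density tends to $1/2$, while the density of $F_1^{(r)}$ tends to
\[2^{-441}\,\mathbb E\prod_{uv\in F_1}(1-\ep\sigma_u\sigma_v)=2^{-441}\big(1-343\ep^9+O(\ep^{10})\big)<2^{-441}.\]
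Here we used that the smallest non-empty subgraphs of $F_1$ with all degrees even are its $343$ cycles of length $9$.

Finally, apply Theorem~\ref{thm:nonSid} to $F_1^{(r)}\sub F^{(r)}$, for which $b=\frac{567}{440}=\beta(F)$. There is $\ep'>0$ such that, for every $\delta>0$ with $p=n^{\beta(F)-r+\delta}\le1$, a.a.s.
\[\ex(G^r_{n,p},F^{(r)})\ge\ex(G^r_{n,p},F_1^{(r)})\ge n^{\beta(F)+\ep'\delta-o(1)}.\]
So $F^{(r)}$ has no flat range.\qed

\end{document}
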